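\documentclass[10pt]{article}
\usepackage{fullpage}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\zero}{\mathtt{0}}
\newcommand{\one}{\mathtt{1}}
\newcommand{\ndl}{\mathtt{x}}
\newcommand{\Trace}{\mathrm{Trace}}

\title{Regular Expression Parsing in the Space of Matching}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $R$ be a regular expression of length $m$ and $Q$ a string of length $n$. A parse assigns to each character of $Q$ the character of $R$ that it matches. Thompson's algorithm decides whether a parse exists in $O(nm)$ time and $O(m)$ space, and Bille and G{\o}rtz showed how to find one in $O(nm)$ time and $O(n+m)$ space. We find a parse in $O(nm)$ time and $O(m)$ words of working space, for all $n$ and $m$. The algorithm is deterministic, runs on a word RAM, and applies to arbitrary nondeterministic automata. We also prove unconditionally that parsing with $S\ge\log n$ bits takes $\Omega(n\min(m,\log n/\log S))$ time. Hence our running time is optimal for its space when $m\le\log n/\log\log n$, and in small space parsing is strictly harder than matching. A further algorithm shows that the lower bound is tight for all $m\le\log n$ and $\log^5 n\le S\le n$.
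\end{abstract}

\section{Introduction}
Regular expressions describe sets of strings by means of concatenation, union, and Kleene star. They are the usual way to write search patterns, and a user who wants to extract fields from a text needs to know which part of the pattern matched which part of the text.

In the \emph{regular expression parsing problem} we are given an expression $R$ of length $m$ and a string $Q$ of length $n$. We must decide whether $Q$ matches $R$ and, if it does, report a \emph{parse}: for each position of $Q$, the character of $R$ used at that position in one fixed match. For example, number the four characters of $R=\texttt{(ab|a|b)*}$ from the left. Then $Q=\texttt{aab}$ has the parses $3,1,2$ and $3,3,4$.

The decision version, \emph{matching}, takes $O(nm)$ time and $O(m)$ space with Thompson's algorithm~\cite{Tho68}. Polylogarithmic factors can be saved in the time~\cite{Mye92,Bil06,BFC08,BT09,BG26}, while polynomial factors cannot under the orthogonal vectors hypothesis~\cite{BI16}. The early $O(nm)$ time parsers~\cite{Kea91,DF00,FC04} record the whole simulation, which takes $\Theta(nm)$ bits or more. Grathwohl et al.~\cite{GHNR13} need only $O(m)$ words of random-access memory, but they also write and reread a log of up to $\Theta(nm)$ bits. Bille and G{\o}rtz~\cite{BG22} reduced the space to $O(n+m)$ words, with $O(nm)$ time on a pointer machine and $O(nm/\log n+n+m)$ time on a word RAM. The combination of $O(nm)$ time and $O(n+m)$ space has recently been extended to POSIX parsing~\cite{Uez26} and, per parse, to the enumeration of all parses~\cite{BGGGM26}.

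The term $n$ in these bounds is working memory, needed on top of the input and the output. General recomputation techniques reduce it at a price. Checkpointing~\cite{Gri92} gives $O(mn^{\varepsilon})$ space for a constant factor in time. Halving the string in the manner of Hirschberg~\cite{Hir75} gives $O(m+\log n)$ space for a factor $\log n$. The faster simulations absorb part of that factor, and all of it when $m$ is polynomial in $n$, but we know of no combination that attains both of Thompson's bounds in general. We show that both can be attained.

\subsection{Results}
We use a word RAM with word length $w\ge\log(n+m)$ and the standard instructions, including multiplication. Logarithms are binary. The input is read-only and holds one character per word. The output is a write-only stream of pairs $(i,p)$, meaning that $Q[i]$ is mapped to character $p$ of $R$. Each $i$ occurs exactly once and, as in~\cite{BG22}, the pairs may come in any order. Space is all memory other than the input and the output.

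\begin{theorem}\label{thm:main}
Regular expression parsing for an expression of length $m$ and a string of length $n$ can be solved deterministically in $O(nm)$ time and $O(m)$ words of space.
\end{theorem}

The same bounds hold for reporting the character transitions of an accepting path in any nondeterministic automaton with $m$ states and transitions in total. If no starred subexpression of $R$ matches the empty string, we obtain the \emph{greedy} parse, which is the one a backtracking matcher finds. For $m\ge\log n$ the pairs are reported from left to right, and for smaller $m$ this order is available in $O(n\log n)$ time. Unlike the $O(nm)$ time algorithm of~\cite{BG22}, ours relies on word operations.

One may hope for more, namely that in $O(m)$ space parsing is always as fast as the best matching algorithm. This is false.

\begin{theorem}\label{thm:lower}
Let $S\ge\log n$. An algorithm that uses $S$ bits of space and parses all expressions of length at most $m$ on all strings of length $n$ over a four-letter alphabet needs
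\[
\Omega\left(n\cdot\min\left(m,\frac{\log n}{\log S}\right)\right)
\]
time in the worst case. This also holds for the expected time of randomized algorithms that are correct with probability $2/3$.
\end{theorem}

Let $w=\Theta(\log n)$ and $m\le\log n/\log\log n$. Then parsing in polylogarithmic space takes $\Omega(nm)$ time, so Theorem~\ref{thm:main} is optimal in this range. In contrast, matching in $O(m)$ space takes only $O(n\log m)$ time here, and $O(n)$ time if $m\le\sqrt{\log n}$~\cite{Bil06}. Theorem~\ref{thm:lower} with $m=\log n$ also shows that the time bound $O(nm/\log n+n+m)$ of~\cite{BG22} requires $n^{\Omega(1)}$ space. With more space we can meet the second term of the lower bound as well.

\begin{theorem}\label{thm:fast}
For $m\le n$ and $\log^2 n\le t\le n$, regular expression parsing can be solved deterministically in $O(n(m+\log n)/\log t)$ time and $O(tm)$ words of space.
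\end{theorem}

Taking $t=\lceil\sqrt S\rceil$, the three theorems determine the trade-off for short expressions.

\begin{corollary}
For $w=\Theta(\log n)$, $m\le\log n$, and $\log^5n\le S\le n$, the time complexity of parsing with $S$ bits of space is $\Theta(n\min(m,\log n/\log S))$.
\end{corollary}

\subsection{Techniques}
By Theorem~\ref{thm:lower}, a parser with little memory cannot get by with a constant number of passes over $Q$. Our plan is to make many passes at once. We keep one word per state and give each bit position its own simulation, running at its own place in $Q$. This layout is known as bit slicing~\cite{Bih97}. It advances up to $w$ simulations in a single sweep over the automaton. It remains to organize parsing as $O(\min(m,\log n))$ concurrent simulations of $O(n)$ steps each.

For $m\ge\log n$ we follow Frisch and Cardelli~\cite{FC04} in guiding a forward walk by the state-sets of a backward simulation. We regenerate these sets in forward order with a binary pebbling schedule of the kind used for hash chains~\cite{CJ02,Sch16}, and we move all pebbles in one sweep.

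For $m<\log n$ that schedule reads too many characters. Instead we decide each choice on the path by looking ahead with three nested state-sets until two of them coincide. Every step of lookahead permanently eliminates one of $O(nm)$ pairs of a position and a state. We run $m$ copies of this procedure on separate parts of $Q$. Lookahead until two simulations merge goes back to Hopcroft and Ullman~\cite{HU67}, and charging work to failed pairs, stored in a table, appears in the tokenizer of Reps~\cite{Rep98}. Carrying along a set of failed states is also a standard device for disambiguating transducers; see~\cite{GMS18}.

For the lower bound we design an expression of length $O(d)$ whose parse at a position depends on $d$ nested blocks around it. An algorithm must read a constant fraction of a block before it can report on it, and it cannot remember what this revealed about most of the subblocks. We make this precise with a union bound over memory states, as introduced by Borodin and Cook~\cite{BC82}, applied at each of the $d$ scales.

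\section{Preliminaries}\label{sec:prelim}

\paragraph*{Strings and Automata}
We write $Q[i,j]$ for $Q[i]\cdots Q[j]$ and $\epsilon$ for the empty string, and we assume $n\ge 2$. A nondeterministic finite automaton (NFA) $A$ has a start state $\theta$, an accepting state $\phi$, and transitions labeled by a character or by $\epsilon$. Its \emph{size} is the number of states and transitions. For a state-set $X$ and a string $q$, let $\delta(X,q)$ be the set of states reached from $X$ by a path spelling $q$. Let $\delta^-(X,q)$ be the set of states from which such a path leads into $X$.

Thompson's construction~\cite{Tho68} turns $R$ in $O(m)$ time into an NFA of size $O(m)$ with one character transition for each character of $R$. A parse is then the sequence of character transitions on a path from $\theta$ to $\phi$ that spells $Q$. Until Section~\ref{sec:fast}, $A$ may be any NFA of size $O(m)$. We first run the usual simulation, so we may assume that $A$ accepts $Q$.

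\paragraph*{Normal Form}
We arrange that the $\epsilon$-transitions form an acyclic graph and that every state is of one of three kinds. A \emph{fork} has exactly two outgoing transitions, both labeled $\epsilon$, leading to its \emph{first} and \emph{second} successor. A \emph{character state} has exactly one outgoing transition, labeled by a character. A \emph{terminal} has none, and $\phi$ is a terminal.

To achieve this, contract the strongly connected components of the $\epsilon$-transitions, delete $\epsilon$-loops, and attach a new accepting state by an $\epsilon$-transition. Give each character transition a private source state, entered by an $\epsilon$-transition. Finally, split states with more than two successors into chains of forks and double each lone $\epsilon$-transition. This takes $O(m)$ time and preserves the set of parses. We fix a topological order of the states with respect to the $\epsilon$-transitions.

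\paragraph*{First Paths}
The \emph{layered graph} has a node $(i,s)$ in \emph{layer} $i$ for each $0\le i\le n$ and each state $s$. An $\epsilon$-transition from $s$ to $s'$ gives an edge from $(i,s)$ to $(i,s')$. A transition from $s$ to $s'$ labeled $Q[i]$ gives an edge from $(i-1,s)$ to $(i,s')$. This graph is acyclic, and we never store it.

If a node $v$ reaches a node $v'$, the \emph{first path} from $v$ to $v'$ is the path that at every fork takes the first successor if that node reaches $v'$, and the second otherwise. A subpath of a first path is the first path between its own ends. Indeed, a first successor that is taken reaches the end of the subpath. One that is rejected does not reach $v'$, so it does not reach the end of the subpath either.

Let $P$ be the first path from $(0,\theta)$ to $(n,\phi)$. We prove Theorem~\ref{thm:main} by reporting the character transitions of $P$. If no starred subexpression of $R$ matches $\epsilon$, then Thompson's automaton has no $\epsilon$-cycle and nothing is contracted. If we put left alternatives and further iterations first, $P$ then gives the greedy parse.

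Let $L_i$ be the set of states $s$ such that $(i,s)$ reaches $(n,\phi)$. These \emph{live sets} satisfy
\[
L_n=\delta^-(\{\phi\},\epsilon),\qquad L_{i-1}=\delta^-(L_i,Q[i]).
\]
Given $L_i$ and the state at which $P$ enters layer $i$, we can follow $P$ into the next layer in $O(m)$ time.

\paragraph*{Bundles}
A \emph{bundle} holds $\ell\le w$ state-sets $X_1,\dots,X_\ell$ in one word $X[s]$ per state $s$. Bit $j$ of $X[s]$ is set if $s\in X_j$. We call $j$ a \emph{lane}. A bundle takes $O(m)$ space. In a given lane we can insert or look up a state in constant time, and read or overwrite the whole set in $O(m)$ time.

\begin{lemma}\label{lem:bundle}
After $O(m\log m)$ preprocessing time, each of the following operations can be applied to all lanes $j$ in a given set $J$ in $O(m+\ell)$ total time and $O(m)$ space:
\begin{itemize}
\item[(i)] copy $X_j$ to lane $j$ of another bundle, or compare it with the set in that lane;
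\item[(ii)] replace $X_j$ by $\delta(X_j,\epsilon)$, or by $\delta(X_j,\alpha_j)$ for a character $\alpha_j$ that may depend on $j$;
\item[(iii)] the same for $\delta^-$.
\end{itemize}
\end{lemma}
\begin{proof}
We compute the result in all lanes and use a bit mask to keep it only in $J$. Copying is done word by word. The lanes in which bundles $X$ and $Y$ differ are the set bits of $\bigvee_s(X[s]\oplus Y[s])$. For $\delta(\cdot,\epsilon)$ we visit the forks in topological order and add the bits of each fork to both of its successors.

For characters we use the structure of P\u{a}tra\c{s}cu and Thorup~\cite{PT14}. It stores $k$ words in $O(k)$ space and supports insertion, membership, and rank deterministically in $O(1+\log k/\log w)$ time. In the preprocessing we insert the characters of $A$. To perform the operation, we look up each $\alpha_j$ and so build, for every character $\alpha$ of $A$, the mask $M_\alpha$ of lanes with $\alpha_j=\alpha$. The lookups take $O(\ell)$ time if $m\le w^2$, and $O(\sqrt m\log m)=O(m)$ time otherwise. We close $X$ under $\epsilon$-transitions. For every transition from $s$ to $s'$ labeled by a character $\alpha$, we add the bits $X[s]\wedge M_\alpha$ to word $s'$ of an initially empty bundle. Finally we close this bundle. For (iii), reverse the transitions and the topological order.
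\end{proof}

If $n<\log m$, all $n+1\le w$ live sets fit in one bundle. We can then compute them one by one without preprocessing and follow $P$, in $O(nm)$ time and $O(m)$ space. In the next two sections we therefore assume $n\ge\log m$, so that the preprocessing takes $O(nm)$ time.

\section{Reversing the Simulation}\label{sec:reverse}
The live sets are computed from right to left, but we need them from left to right. We now describe a pipeline that delivers them in that order.

Let $h=\lceil\log(n+1)\rceil\le w$ and $N=2^h$, and put $L_i=L_n$ for $i>n$. For $0\le j\le h$ and $0\le b<N/2^j$ define
\[
E_j(b)=L_{(b+1)2^j-1},\qquad \tau_j(b)=N+(b-1)2^j .
\]
The pipeline has stages $0,\dots,h$, and stage $j$ will receive the set $E_j(b)$ at time $\tau_j(b)$. Round $\tau$ takes place between times $\tau$ and $\tau+1$. Each stage $j\ge1$ has a \emph{saved set} and a \emph{working set}, kept in lane $j$ of two bundles. At time $0=\tau_h(0)$ we give $E_h(0)=L_n$ to stage $h$. When a stage $j\ge1$ receives $E_j(b)$, it copies it to both of its sets and does the following.

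\paragraph*{Step 1: Move to the Middle}
In round $\tau_j(b)+r$, for $0\le r<2^{j-1}$, let $i=(b+1)2^j-1-r$. If $i\le n$, apply $\delta^-(\cdot,Q[i])$ to the working set. After these rounds the working set is $L_{(2b+1)2^{j-1}-1}=E_{j-1}(2b)$.

\paragraph*{Step 2: Hand Over}
At time $\tau_j(b)+2^{j-1}=\tau_{j-1}(2b)$, send the working set to stage $j-1$. At time $\tau_j(b)+2^j=\tau_{j-1}(2b+1)$, send it the saved set, which equals $E_{j-1}(2b+1)$.

\medskip
Simultaneous handovers are made in order of increasing $j$, so a stage sends its saved set before it receives the next one. By downward induction on $j$, every stage receives the right sets at the right times. In particular, stage $0$ receives $L_0,L_1,\dots$ at times $N-1,N,\dots$, and it uses them to follow $P$.

There are $O(n)$ handovers, each taking $O(m)$ time, and $O(n)$ rounds. In round $\tau$, stage $j$ finds $b$ and $r$ in constant time from $\tau-N+2^j=b2^j+r$, so the stages need no counters of their own. One application of Lemma~\ref{lem:bundle} performs Step~1 for all stages in $O(m+h)$ time. We have proved the following.

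\begin{lemma}\label{lem:large}
The character transitions of $P$ can be reported from left to right in $O(n(m+\log n))$ time and $O(m)$ space.
\end{lemma}

\section{Parsing with Small Automata}\label{sec:small}
Lemma~\ref{lem:large} gives Theorem~\ref{thm:main} for $m\ge\log n$. For smaller $m$ we first give a procedure that uses $O(m)$ state-set operations per character, however long the string is. We then run $m$ copies of it at the cost of one.

\subsection{Computing Paths with Four State-Sets}
Suppose that $(a,s)$ reaches $(b,z)$. The following procedure reports the character transitions of the first path between these nodes. It keeps a current node $(i,s)$ and a set $F$ of \emph{failed} states.

\paragraph*{Algorithm $\Trace(a,s,b,z)$}
Set $i:=a$ and $F:=\emptyset$. While $i<b$, do one of the following.

If $s$ is a character state, increase $i$ by one, report the transition of $s$ for position $i$, move $s$ along this transition, and set $F:=\delta(F,Q[i])$.

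If $s$ is a fork with first successor $u$ and second successor $u'$, perform three steps.
\begin{enumerate}
\item Set $k:=i$, $X:=F$, $Y:=\delta(F\cup\{u\},\epsilon)$, and $Z:=\delta(F\cup\{s\},\epsilon)$.
\item While $X\ne Y$ and $Y\ne Z$ and $k<b$, increase $k$ by one and apply $\delta(\cdot,Q[k])$ to $X$, $Y$, and $Z$.
\item If $Y=Z$, or if $k=b$ and $z\in Y$, set $s:=u$. Otherwise set $F:=\delta(F\cup\{u\},\epsilon)$ and $s:=u'$.
\end{enumerate}

\begin{lemma}\label{lem:trace}
$\Trace(a,s,b,z)$ follows the first path from $(a,s)$ to $(b,z)$ until it enters layer $b$. It performs $O((b-a+1)m)$ operations on four state-sets and $O(1)$ integers.
\end{lemma}
\begin{proof}
Call a node \emph{good} if it reaches $(b,z)$. We maintain that $(i,s)$ lies on the first path, that $F$ is closed under $\epsilon$-transitions, and that no node of $\{i\}\times F$ is good. As $(i,s)$ is good and $i<b$, the state $s$ is not a terminal. A node that is not good reaches no good node, so a character step preserves the invariant.

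Consider a fork. Throughout Step~2 we have $X\subseteq Y\subseteq Z$. Viewed as sets of nodes in layer $k$, the set $X$ consists of the nodes reachable from $\{i\}\times F$. The set $Y$ adds those reachable from $(i,u)$, and $Z$ adds those reachable from $(i,s)$. Every path from layer $i$ to $(b,z)$ meets layer $k$. Hence $X$ contains no good node, $Z$ contains one, and $Y$ contains one exactly if $(i,u)$ is good.

Now consider the end of the loop. If $Y=Z$, then $(i,u)$ is good. If $k=b$, then $Y$ contains a good node exactly if $z\in Y$, since $Y$ is closed. In the remaining case $X=Y$, and $(i,u)$ is not good. So Step~3 makes the right choice and preserves the invariant.

The path has $O((b-a+1)m)$ nodes, so it remains to count the iterations of Step~2. Let $U$ be the set of nodes in layers $i,\dots,b$ that are reachable from $(i,s)$ but not from $\{i\}\times F$. Initially $|U|=O((b-a+1)m)$. A character step adds nothing to $U$, since the old and the new $F$ reach the same nodes in the remaining layers.

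At a fork, split $U$ into the set $U_1$ of nodes reachable from $(i,u)$ and the rest $U_2$. An iteration that starts in layer $k$ has $Y\setminus X\ne\emptyset$ and $Z\setminus Y\ne\emptyset$. These are the parts of $U_1$ and $U_2$ in layer $k$. So if there are $r$ iterations, then $|U_1|\ge r$ and $|U_2|\ge r$. If we choose $u$, the new $U$ is $U_1$. If we choose $u'$, we add $u$ to $F$, and the new $U$ is contained in $U_2$. Either way $|U|$ drops by at least $r$. The total number of iterations is therefore at most the initial size of $U$.
\end{proof}

\subsection{Tracing Many Paths at Once}
Let $m<\log n$ and $\ell=m\le w$. We cut $Q$ into $\ell$ \emph{segments} at the layers $a_j=\lfloor jn/\ell\rfloor$, for $0\le j\le\ell$. Let $s_j$ be the state at which $P$ enters layer $a_j$, with $s_0=\theta$.

\paragraph*{Step 1: Store the Boundary Sets}
Compute the live sets from right to left, and keep $L_{a_1},\dots,L_{a_\ell}$ in a bundle.

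\paragraph*{Step 2: Find the Boundary States}
For $j=1,\dots,\ell$ we compute $s_j$ from $s_{j-1}$. For $a_{j-1}\le i\le a_j$ and $s\in L_i$, let $e_i(s)$ be the first state in layer $a_j$ on the first path from $(i,s)$ to $(n,\phi)$. Let $e_i(s)=\bot$ for $s\notin L_i$. Thus $e_{a_j}(s)=s$ for $s\in L_{a_j}$. For $i<a_j$ we obtain $e_i$ from $e_{i+1}$ by visiting the states in reverse topological order.
\begin{itemize}
\item If $s$ has a transition labeled $Q[i+1]$ to $s'$, then $e_i(s)=e_{i+1}(s')$.
\item If $s$ is a fork with successors $u,u'$, then $e_i(s)=e_i(u)$ if this is not $\bot$, and $e_i(s)=e_i(u')$ otherwise.
\item In all other cases $e_i(s)=\bot$.
\end{itemize}
We keep only two of these arrays at a time and read off $s_j=e_{a_{j-1}}(s_{j-1})$.

\paragraph*{Step 3: Trace the Segments}
Run $\Trace(a_{j-1},s_{j-1},a_j,s_j)$ for all $j$ concurrently. Copy $j$ has $O(1)$ private words and keeps its four sets in lane $j$ of four bundles. In each round, every unfinished copy executes its next instruction. The procedure has a constant number of instructions. For each instruction that acts on whole state-sets, we collect the copies that are about to execute it and serve them together by Lemma~\ref{lem:bundle}. The other instructions take constant time per copy.

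\medskip
Subpaths of $P$ are first paths, so the copies together report the character transitions of $P$. Steps~1 and~2 take $O(m)$ time per layer. By Lemma~\ref{lem:trace}, Step~3 has $O((n/\ell+1)m)=O(n)$ rounds, and each takes $O(m+\ell)=O(m)$ time. The space is $O(m+\ell)=O(m)$. This gives the next lemma, which together with Lemma~\ref{lem:large} proves Theorem~\ref{thm:main}.

\begin{lemma}
For $m<\log n$, the character transitions of $P$ can be reported in $O(nm)$ time and $O(m)$ space.
\end{lemma}

\section{Trading Space for Speed}\label{sec:fast}
We now prove Theorem~\ref{thm:fast} by combining bundles with tabulation and standard checkpointing. The parse we find here need not be that of $P$. We use the following result of Bille and Farach-Colton~\cite{BFC08}; see~\cite{BG22} for the reverse direction. For Thompson's automaton and $2\le t\le n$, after $O(t+m\log m)$ preprocessing time and in $O(t+m)$ space, we can apply $\delta$ or $\delta^-$ for one character to a packed state-set in $O(1+m/\log t)$ time. Packing and unpacking a set take $O(m)$ time.

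Let $\ell=\lceil\log n\rceil$ and $a_j=\lfloor jn/\ell\rfloor$.

\paragraph*{Step 1: Find Boundary States}
This step uses Thompson's automaton before normalization. A fast backward simulation decides whether $Q$ matches and stores the sets $L_{a_j}$. Put $s_0=\theta$. For $j=1,\dots,\ell$, use a fast forward simulation to pick any $s_j\in\delta(\{s_{j-1}\},Q[a_{j-1}+1,a_j])\cap L_{a_j}$. This set is nonempty since $s_{j-1}\in L_{a_{j-1}}$. The nodes $(a_j,s_j)$ lie on a common accepting path. We replace each $s_j$ by its image in the normal form.

\paragraph*{Step 2: Generate Live Sets}
For an \emph{offset} $0\le i\le\lceil n/\ell\rceil$, let $\Lambda_i$ be the bundle whose lane $j$ holds the states $s$ such that $(\min(a_{j-1}+i,a_j),s)$ reaches $(a_j,s_j)$. Lemma~\ref{lem:bundle} computes the last of these bundles, and it computes $\Lambda_{i-1}$ from $\Lambda_i$. We generate $\Lambda_0,\Lambda_1,\dots$ recursively. Given an interval of more than one offset and the bundle of its last offset, split the interval evenly into at most $\lceil\sqrt t\rceil$ parts. Sweep backward and save the bundle of the last offset of each part. Then recurse on the parts from left to right.

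\paragraph*{Step 3: Follow the Paths}
A bundle $T$ holds the current state of each unfinished segment $j$, initially $s_{j-1}$. When $\Lambda_i$ is generated, we visit the forks $s$ in topological order. If $s$ has successors $u,u'$, we move the bits $T[s]\wedge\Lambda_i[u]$ to $T[u]$ and the other bits of $T[s]$ to $T[u']$. Every bit is now at a character state from which the end of its segment can be reached. We list the bits in constant time each~\cite{FW93}, report the corresponding transitions, and move the bits along them.

\medskip
Since $m,t\le n$, the preprocessing and Step~1 take $O(n+nm/\log t+m\log n)$ time. The recursion has depth $O(\log n/\log t)$. Each of its levels, and all of Step~3, takes $O((n/\ell)(m+\ell))$ time. The total is $O(n(m+\log n)/\log t)$. We store $O(\sqrt t\log n)=O(t)$ bundles at a time, so the space is $O(tm)$. This proves Theorem~\ref{thm:fast}.

\section{A Time-Space Lower Bound}
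We prove Theorem~\ref{thm:lower} by counting how often characters of $Q$ are read. All we assume is that the algorithm has at most $2^S$ \emph{configurations}, comprising memory, registers, and program counter. The configuration determines the next step, which is a read of one character, a coin toss, an output, or an internal computation.

We may assume that $n$ is large and that $S$ is an integer. Below we define an expression $R_d$ of length at most $cd$, for a constant $c$. Set
\[
d=\left\lfloor\min\left(\frac mc,\frac{\log n}{30\log S}\right)\right\rfloor,\qquad D=2d,\qquad g=6D^3 .
\]
If $d=0$, the claimed bound is at most a constant times $n$, and it holds because $n$ pairs must be written. So let $d\ge1$. We show that $\Omega(dn)$ reads are needed.

Let $K$ be the largest integer with $2gK^{d+1}\le n$, and let $\Gamma=K^{d+1}$. Since $d\le S$, we have $2g\le S^4$, and so $2gS^{13(d+1)}\le S^{30d}\le n$. Thus $K\ge S^{13}\ge d+1$. By maximality, $n<2g(K+1)^{d+1}\le 2eg\Gamma$. We record that
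\begin{equation}\label{eq:K}
K\ge S^{13}\qquad\text{and}\qquad g\Gamma\ge n/(2e).
\end{equation}

\subsection{Hard Instances}

\paragraph*{The Expression}
The alphabet is $\{\zero,\one,\#,\ndl\}$, and we call $\ndl$ a \emph{needle}. The \emph{phase} of an occurrence of $\#$ or $\ndl$ in a string is the number of $\one$s before it, modulo $D$. Let
\[
H_0=(\zero|\ndl)^*,\qquad H_r=\zero^*\quad(1\le r\le d),\qquad H_r=(\zero|\#|\ndl)^*\quad(d<r<D),
\]
and define
\[
C=(H_0\,\one\,H_1\,\one\cdots H_{D-1}\,\one)^*H_0,\qquad
R_d=(\,\zero\mid\one\mid\#\mid\#\,C\,\ndl\,C\,\#\,)^* .
\]
A string matches $C$ exactly if its number of $\one$s is divisible by $D$, every $\#$ has phase above $d$, and every needle has phase $0$ or above $d$. A position is \emph{plain} in a parse if it is mapped to one of the first three characters of $R_d$.

\paragraph*{The Strings}
A \emph{gap} is a string of length $g$ over $\{\zero,\one,\ndl\}$ whose number of $\one$s is divisible by $D$ and which has one of the following types. A gap of \emph{type} $0$ has no needle. A gap of type $j$, for $1\le j\le d$, has exactly one needle, and its phase is $j$.

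A \emph{block of level} $0$ is a gap. For $1\le j\le d$, a block of level $j$ has the form
\[
\Delta_j\,B_1\cdots B_K\,\Delta_j,\qquad\text{where }\Delta_j=\one^j\,\#\,\one^{D-j},
\]
and its \emph{children} $B_1,\dots,B_K$ are blocks of level $j-1$. Its \emph{core} runs from its first $\#$ to its last. The string $Q$ consists of $K$ blocks of level $d$, padded with $\zero$s to length $n$. We regard $Q$ as the parent of these $K$ blocks. There are $\Gamma$ gaps and at most $\Gamma$ other blocks, and $2|\Delta_j|\le g$, so the length before padding is at most $2g\Gamma\le n$.

The number of $\one$s in every gap and every $\Delta_j$ is divisible by $D$. Hence in $Q$ the $\#$ of $\Delta_j$ has phase $j$, and so does the needle of a gap of type $j$. A block of level $j\ge1$ is \emph{marked} if it contains a gap of type $j$. A gap is \emph{free} if it lies in no marked block. Note that a free gap has no needle.

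\begin{lemma}\label{lem:structure}
Every such $Q$ matches $R_d$. In every parse, a position in a gap is plain if and only if the gap is free.
\end{lemma}
\begin{proof}
Consider a substring that starts with a $\#$ of phase $j$ in $Q$. A symbol of phase $j'$ in $Q$ has phase $(j'-j)\bmod D$ in the substring. This is $0$ if $j'=j$, lies between $1$ and $d$ if $j'>j$, and exceeds $d$ if $j'<j$. So the substring matches $\#C\ndl C\#$ exactly if it ends at the next $\#$ of phase $j$, contains a needle of phase $j$, and contains no $\#$ or needle of larger phase. No gap lies between two consecutive blocks of level $j$. Therefore the substrings matching $\#C\ndl C\#$ are precisely the cores of those marked blocks that contain no needle of phase above their level.

Call a marked block \emph{maximal} if it lies in no other marked block. Its core matches $\#C\ndl C\#$, since a needle of larger phase would mark a larger block. These cores are disjoint and contain all needles. Matching everything else by plain positions gives a parse.

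Now take any parse. A position that is not plain lies in a marked block, so all positions of free gaps are plain. Conversely, let $B$ be a maximal marked block of level $j$. It has a needle of phase $j$, which cannot be plain. So the parse matches $\#C\ndl C\#$ to the core of a marked block of level at least $j$ that contains this needle. By maximality this block is $B$. Hence no position in a gap of $B$ is plain.
\end{proof}

\subsection{Hiding the Needles}
We choose the gaps of $Q$ independently at random. A gap gets type $j\ge1$ with probability
\[
p_j=\frac1{100\,d\,K^j},
\]
and type $0$ otherwise. It is then uniform among the gaps of its type. A block of level $j$ has $K^j$ gaps, so it is marked with probability at most $1/(100d)$. A given gap thus fails to be free with probability at most $1/100$. By Markov's inequality,
\begin{equation}\label{eq:free}
\Pr[\text{more than $\Gamma/10$ gaps are not free}]\le 1/10 .
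\end{equation}

Reading less than half of a gap cannot exclude any type. Let $\lambda=8D^2g$.

\begin{lemma}\label{lem:gap}
Let $\rho$ be the event that $q<g/2$ given positions of a gap hold given values from $\{\zero,\one\}$. Then $\Pr[\text{type }j\mid\rho]\ge p_j/\lambda^2$ for $1\le j\le d$.
\end{lemma}
\begin{proof}
Let $\omega=e^{2\pi\mathrm i/D}$. The sum of $r\ge D^3$ fair bits is congruent to $a$ modulo $D$ with probability
\[
\frac1D\sum_{k=0}^{D-1}\omega^{-ak}\left(\frac{1+\omega^k}2\right)^{r}
\ \ge\ \frac1D-\cos^r\frac\pi D\ \ge\ \frac1D-e^{-\pi^2r/(2D^2)}\ \ge\ \frac1{2D}.
\]
For $0\le i\le d$, let $N_i(\rho)$ be the number of gaps of type $i$ that satisfy $\rho$. We claim that
\[
2^{g-q}/(8D^2)\le N_i(\rho)\le g\,2^{g-q}.
\]
The upper bound counts the choices of the needle and of the unspecified bits. For the lower bound, note that more than $3D^3$ positions are unspecified. For type $0$ their sum must have one prescribed residue, which leaves at least $2^{g-q}/(2D)$ choices. For type $i\ge1$, put the needle at an unspecified position with at least $D^3$ unspecified positions on either side. Each side must have one prescribed residue, which leaves at least $2^{g-q-1}/(2D)^2$ choices.

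The claim with $q=0$ bounds the number of all gaps of type $i$. Dividing, we get $2^{-q}/\lambda\le\Pr[\rho\mid\text{type }i]\le\lambda2^{-q}$ for every $i$. Hence $\Pr[\rho]\le\lambda2^{-q}$, and the lemma follows from Bayes' rule.
\end{proof}

\subsection{Counting the Reads}
Let $B$ be a block of level at least $1$. A run \emph{commits} to $B$ at the first step in which it reports a position in a gap of $B$ as plain. We denote this step by $\tau(B)$, and we let $\tau(Q)$ be the first step of the run. If the run commits to $B$ and $B'$ is the parent of $B$, then $\tau(B')\le\tau(B)$. We call the interval of steps $[\tau(B'),\tau(B))$ the \emph{window} of $B$. Distinct nested blocks have disjoint windows.

A gap is \emph{inspected} in an interval of steps if in that interval the run reads a needle in the gap, or reads at least $g/2$ different positions of it. A block is \emph{cheap} if the run commits to it and fewer than half of its gaps are inspected in its window.

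\begin{lemma}\label{lem:cheap}
With probability at most $1/10$, over $Q$ and the coin tosses, the output is correct and some block, or $Q$ itself, has at least $K/4$ cheap children.
\end{lemma}
\begin{proof}
Fix a parent $B'$ whose children have level $j\ge1$, and fix a configuration $\sigma$. Consider the run that \emph{starts} in $\sigma$ on a random $Q$, whether or not the algorithm would reach $\sigma$ on that input. In this run, call a child of $B'$ cheap if the run commits to it having inspected fewer than half of its gaps since the start. Let $\mathcal E_\sigma$ be the event that at least $K/4$ children are cheap and no cheap child is marked.

Fix the coin tosses and expose $Q$ gradually. We expose each character when the run reads it. Whenever the run commits to a cheap child $B$, we also expose all of $B$. Just before we do so, the only exposed characters of $B$ are those the run has read. Conditioning on everything exposed fixes certain characters and nothing else, so the gaps remain independent. More than $K^j/2$ gaps of $B$ have not been inspected, and Lemma~\ref{lem:gap} applies to each of them. The conditional probability that $B$ is unmarked is therefore at most
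\[
(1-p_j/\lambda^2)^{K^j/2}\le e^{-\eta},\qquad\text{where }\eta=\frac1{200\,d\,\lambda^2}=\Omega(d^{-11}).
\]
Applying this to the first $\lceil K/4\rceil$ cheap children in turn gives $\Pr[\mathcal E_\sigma]\le e^{-\eta K/4}$.

Now consider the actual run. If its output is correct, it commits to no marked block, by Lemma~\ref{lem:structure}. Suppose also that $B'$ has at least $K/4$ cheap children. Then the part of the run from step $\tau(B')$ onward satisfies $\mathcal E_\sigma$, where $\sigma$ is the configuration at that step. Given $Q$ and $\sigma$, this part is distributed as a run that starts in $\sigma$. So for fixed $Q$ this happens with probability at most $\sum_\sigma\Pr[\mathcal E_\sigma\mid Q]$.

Averaging over $Q$ and summing over the at most $n$ parents bounds the probability in the lemma by $n2^Se^{-\eta K/4}$. We have $n\le2^S$. By~\eqref{eq:K} and $d\le S$ we also have $\eta K=\Omega(S^2)$. The bound is thus below $1/10$ for large $n$.
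\end{proof}

By~\eqref{eq:free} and Lemma~\ref{lem:cheap}, three things hold together with probability at least $2/3-1/5>2/5$: the output is correct, at least $9\Gamma/10$ gaps are free, and every parent has fewer than $K/4$ cheap children. Consider such a run and a level $1\le j\le d$.

At least $9/10$ of the blocks of level $j$ contain a free gap, and by Lemma~\ref{lem:structure} the run commits to all of these. Fewer than $1/4$ of the blocks of level $j$ are cheap. So at least $\frac12(\frac9{10}-\frac14)\Gamma=\frac{13}{40}\Gamma$ gaps are inspected in the window of their block of level $j$. At most $\Gamma/10$ gaps contain a needle. Hence at least $\Gamma/5$ gaps are each read at least $g/2$ times in that window. This accounts for $g\Gamma/10$ reads at level $j$.

The blocks that contain a given gap have disjoint windows, so no read is counted at two levels. By~\eqref{eq:K}, the run makes at least $dg\Gamma/10\ge dn/(20e)$ reads. The expected number of reads is therefore $\Omega(dn)$ on a random $Q$, and hence on some fixed $Q$. This proves Theorem~\ref{thm:lower}.

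\medskip
The argument uses that a reported pair is final and that a read returns one character. It does not rule out saving logarithmic factors in $O(m)$ space when $m$ is large. We also leave open whether Theorem~\ref{thm:main} holds on a pointer machine, and whether it holds with left-to-right output for all $m<\log n$.

\end{document}
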